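\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}

\begin{document}

\title{Sharply $2$-transitive groups with large abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharply $2$-transitive permutation group with virtually abelian point stabilisers splits, whatever its characteristic. This settles question 12.48(b) of the Kourovka Notebook.

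An infinite sharply $2$-transitive group of finite Morley rank is the affine group of an algebraically closed field if a point stabiliser $H$ has a definable abelian subgroup of rank greater than $\frac45\RM(H)$, or a centre of rank greater than $\frac12\RM(H)$.
\end{abstract}

\maketitle

\section{Introduction}
A permutation group $G$ is {\em sharply $2$-transitive} if it acts regularly on the ordered pairs of distinct points, and it {\em splits} if it has a regular normal subgroup. Such a subgroup is always abelian \cite{Ne40}, and the split groups are the affine groups of near-fields. The involutions of $G$ form a single conjugacy class. If they fix no point, $G$ has {\em characteristic} $2$. Otherwise the characteristic is the common order of the products of two distinct involutions, with $0$ standing for infinite order.

Finite sharply $2$-transitive groups split, and so do those of characteristic $3$ \cite{Ker74}. On the other hand, non-split groups exist in characteristic $2$ \cite{RST}, in characteristic $0$ \cite{RT}, and in all sufficiently large characteristics \cite{AAT}. One is thus led to ask which properties of a point stabiliser $H$ force $G$ to split.

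Commutativity of $H$ is such a property, see \cite{Ma90}. In question 12.48(b) of the Kourovka Notebook \cite{Kh}, Mazurov asked whether an abelian subgroup of finite index in $H$ is enough. Results of Kerby \cite[Theorem 8.26]{Ker74} give a positive answer under restrictions on the index. Wagner removed them in characteristic $0$ \cite{W}, and his theorem is one of the results of Alt\i nel, Berkman and Wagner \cite{ABW}. To our knowledge the question has remained open in characteristic $2$ and in every characteristic $p\ge5$. We shall prove that the answer is positive in all characteristics (Theorem \ref{t:main}).

The same method applies to groups of finite Morley rank. Call $G$ {\em standard} if it is isomorphic to $\operatorname{AGL}_1(K)$ for an algebraically closed field $K$. The central problem here is due to Borovik and Nesin.

\begin{conjecture}[\cite{BN}]\label{conj}
Every infinite sharply $2$-transitive group of finite Morley rank is standard.
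\end{conjecture}

By \cite{ABW} such a group splits in characteristic $2$, and in any other characteristic it is standard once it splits. The conjecture is known in characteristic $3$, for nilpotent $H$ \cite{BN}, for soluble $H$ in characteristic $2$ \cite{ABW}, and in Morley rank $6$ \cite{CT}; see \cite{Te} for a recent survey. We shall prove it when $H$ has a definable abelian subgroup of rank greater than $\frac45\RM(H)$, and when the centre of $H$ has rank greater than $\frac12\RM(H)$ (Theorem \ref{t:rank}). There is no assumption on the characteristic, and $H$ need not be soluble.

These results fall short of Conjecture \ref{conj}, which remains open. Our arguments need many commuting elements in $H$, and they say nothing when all abelian subgroups of $H$ have small rank.

The main tool is Lemma \ref{l:three}, which shows that certain products of three involutions invert a fixed-point-free element. It was inspired by It\^o's commutator calculation for a product of two abelian groups \cite{Ito}. For a subgroup of finite index, we find triples to which it applies by means of Ramsey's theorem and a little topological dynamics. In finite Morley rank a rank computation does this instead. For groups of finite Morley rank we refer to \cite{BN}, and for ultrafilters to \cite{HS}.

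\section{Involutions and angles}\label{s:angles}
Throughout, $G$ acts sharply $2$-transitively on the left of an infinite set $X$, and $J$ is its set of involutions. For distinct points $x,y$ let $m_{xy}$ be the involution exchanging them. We fix distinct points $o,o'$ and put $H=G_o$ and $w=m_{oo'}$. For $g,h\in G$ we write
\[\bar g=wgw,\qquad w_g=gwg^{-1},\qquad [g,h]=ghg^{-1}h^{-1}.\]
We say that $g$ {\em inverts} $f$ if $gfg^{-1}=f^{-1}$. The following properties are standard, and will be used without comment.

\begin{fact}[{see \cite[Section 11.4]{BN}}]\leavevmode
\begin{enumerate}
\item If $f\ne1$ fixes $x$, then so does every element centralising or inverting $f$.
\item A point stabiliser contains no involution in characteristic $2$, and exactly one otherwise.
\item A product of two distinct involutions fixes no point.
\item $H$ acts regularly by conjugation on $J\setminus H$.
\end{enumerate}
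\end{fact}

Let $\iota_x$ be the involution fixing $x$ in characteristic $\ne2$, and let $\iota_x=1$ in characteristic $2$. Then $\iota=\iota_o$ is central in $H$. Put $\tau_{xy}=m_{xy}\iota_x$ for $x\ne y$, and $\tau_{xx}=1$. We have $\tau_{yx}=\tau_{xy}^{-1}$ and $g\tau_{xy}g^{-1}=\tau_{gx,gy}$. For $x\neq y$ the element $\tau_{xy}$ fixes no point, and
\begin{equation}\label{e:tau}
\text{$\tau_{xy}$ is the only element which maps $x$ to $y$ and is inverted by $\iota_x$.}
\end{equation}
Indeed, if $g$ is such an element, then $g\iota_x$ is an involution mapping $x$ to $y$.

\begin{definition}
A {\em triangle} is a set of three points $x,y,z$. It is {\em flat} if the element $m_{zx}m_{yz}m_{xy}$ of $G_x$ has square $1$. This does not depend on the order of the points.
\end{definition}

\begin{lemma}\label{l:flat}
We have $\tau_{zx}\tau_{yz}\tau_{xy}=m_{zx}m_{yz}m_{xy}\iota_x$ for any triangle $x,y,z$. The triangle is flat iff this element is trivial, and then $\tau_{xy}$, $\tau_{yz}$ and $\tau_{xz}$ commute.
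\end{lemma}
\begin{proof}
The formula follows from $\iota_zm_{yz}=m_{yz}\iota_y$. Put $d=m_{zx}m_{yz}m_{xy}$. In characteristic $\ne2$ we have $d\ne1$, as $m_{zx}$ has a fixed point and $m_{yz}m_{xy}$ has none. So in any characteristic $d^2=1$ iff $d=\iota_x$.

In that case $\tau_{xz}\tau_{xy}^{-1}=\tau_{yz}$ is inverted by $\iota_y=\tau_{xy}\iota_x\tau_{xy}^{-1}$. Hence $\iota_x$ inverts $\tau_{xy}^{-1}\tau_{xz}$. Since it also inverts both factors, they commute.
\end{proof}

For $x\ne y$ let $F_{xy}\in G$ be the element mapping $(o,o')$ to $(x,y)$. Then $m_{xy}F_{xy}=F_{yx}=F_{xy}w$.

\begin{definition}
For $y,z\ne x$ the {\em angle} at $x$ is $\angle_x(y,z)=F_{xy}^{-1}F_{xz}\in H$.
\end{definition}

Angles are invariant under $G$, and $\angle_x(y,z)\angle_x(z,t)=\angle_x(y,t)$. With $F=F_{xy}$ we have
\begin{equation}\label{e:edges}
F^{-1}m_{xy}F=w,\qquad F^{-1}m_{xz}F=w_{\angle_x(y,z)},\qquad F^{-1}m_{yz}F=w\,w_{\angle_y(x,z)}\,w.
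\end{equation}
Moreover $m_{xy}F_{xy}=F_{yz}\angle_y(z,x)$. Using this identity four times, we obtain for distinct points $x,y,x',y'$ that
\begin{equation}\label{e:square}
F^{-1}m_{y'x}m_{x'y'}m_{yx'}m_{xy}F=\angle_x(y,y')\,\angle_{y'}(x,x')\,\angle_{x'}(y',y)\,\angle_y(x',x).
\end{equation}

\section{Products of three involutions}
In this section $A$ is an arbitrary abelian subgroup of $H$. Note that $\bar A=wAw$ fixes $o'$.

\begin{definition}
A subset $\Pi$ of $A$ is {\em admissible} if $\Pi g\subseteq\bar AA$ for some $g\in G\setminus H$.
\end{definition}

Subsets of an admissible set are admissible, and so are its translates by elements of $A$.

\begin{lemma}\label{l:three}
Suppose that $\{a_1,a_2,a_3\}$ is admissible, and put $e=w_{a_1}w_{a_2}w_{a_3}$. Then $e$ inverts an element $f$ which fixes no point and is also inverted by an involution. In particular, if $e$ has a fixed point, then $e^2=1$.
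\end{lemma}
\begin{proof}
Write $a_ig=\bar s_it_i$ with $s_i,t_i\in A$ and $g\notin H$. Then $s_i\ne1$. Put $\psi_i=[s_i,g]$. Since $a_j$ and $t_j$ commute with $s_i$, we have
\[[s_i,\bar s_j]=[s_i,a_jgt_j^{-1}]=a_j\psi_ia_j^{-1}.\]
As $w[s_i,\bar s_j]w=[s_j,\bar s_i]^{-1}$, it follows that
\[w\,a_j\psi_ia_j^{-1}\,w=a_i\psi_j^{-1}a_i^{-1}.\]
For $\{i,j,k\}=\{1,2,3\}$ put $f_k=(a_ia_j)\psi_k(a_ia_j)^{-1}$. Then
\[w_{a_i}f_kw_{a_i}=a_i\,(w\,a_j\psi_ka_j^{-1}\,w)\,a_i^{-1}=a_ia_k\psi_j^{-1}a_k^{-1}a_i^{-1}=f_j^{-1}.\]
Conjugating successively by $w_{a_3}$, $w_{a_2}$ and $w_{a_1}$ therefore takes $f_2$ to $f_1^{-1}$, to $f_3$, and to $f_2^{-1}$. So $e$ inverts $f=f_2$.

Now $f$ is conjugate to $\varphi=[s,\bar s]$, where $s=s_2$, and $w$ inverts $\varphi$. The non-trivial elements $s$ and $\bar s$ fix different points, so $\varphi\ne1$. Suppose that $\varphi$ fixes a point. Then so do $w$ and $\varphi w$. They are distinct and have square $1$, whence $\varphi=w$. This means that $\bar ss^{-1}\bar s^{-1}=s^{-1}w$. Squaring yields $\bar ss^{-2}\bar s^{-1}=s^{-1}\bar s^{-1}$, so $\bar s=s$, a contradiction.

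Finally, $e^2$ centralises $f$. So if $e^2$ fixes a point, it is trivial.
\end{proof}

\section{Abelian subgroups of finite index}\label{s:index}
In this section and the next, $A$ is an abelian normal subgroup of finite index in $H$ which contains $\iota$. Every virtually abelian $H$ has such a subgroup.

The second assertion of the next lemma is a form of Kerby's result that a non-trivial coefficient $d_{a,b}$ of a near-domain has a centraliser of infinite index (see \cite{Ker74} and \cite[Section 2]{ABW}).

\begin{lemma}\label{l:planar}
If $a\in A\setminus\{1,\iota\}$ and $m\in J\setminus H$, then $ma$ has a fixed point. Consequently, if $go=x$ and $m_{zx}m_{yz}m_{xy}\in gAg^{-1}$, then the triangle $x,y,z$ is flat.
\end{lemma}
\begin{proof}
Since $a$ is not an involution, $y\mapsto m_{y,ay}$ maps $X\setminus\{o\}$ to $J\setminus H$. This map is injective, because $m_{y,ay}\,a$ is non-trivial and fixes $y$. It is also $A$-equivariant. As both sets consist of $|H:A|$ orbits under $A$, it is surjective. So $m=m_{y,ay}$ for some $y$, and $ma$ fixes $y$.

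For the second assertion we may assume $g=1$. Put $d=m_{zx}m_{yz}m_{xy}$. Then $m_{xy}d$ is conjugate to $m_{zx}m_{yz}$, and fixes no point. Hence $d\in\{1,\iota\}$.
\end{proof}

We now show that admissible sets are plentiful. For the affine group of a field this amounts to a largeness property of $1-A$, in the spirit of \cite{BS}. Here no additive group is available, and we work with ultrafilters on $G$.

\begin{proposition}\label{p:cover}
There is an integer $r$ such that every finite subset of $A$ is a union of $r$ admissible sets.
\end{proposition}
\begin{proof}
Let $\beta G$ be the compact space of ultrafilters on $G$, on which $G$ acts by left translation. Let $\Omega$ be the set of ultrafilters containing no coset $gH$. It is closed, $G$-invariant and non-empty. For $\rr\in\Omega$, the formula $\p\rr=\lim_{g\to\p}g\rr$ defines a continuous $G$-equivariant map $\p\mapsto\p\rr$ from $\beta G$ to $\Omega$.

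For $g\in G$ with $go\ne o'$ put
\[\kappa(g)=\angle_{o'}(o,go)A\in H/A.\]
Then $\kappa(g)=1$ iff $go\in\bar Ao$, that is, iff $g\in\bar AH$. Taking limits along ultrafilters, we obtain a locally constant map $\kappa:\Omega\to H/A$.

If $go\ne o'$, let $h_g\in H$ be the element such that $h_gg^{-1}$ fixes $o'$. By invariance of angles, whenever $gg'o\neq o'$ we have
\[\angle_{o'}(o,gg'o)=\angle_{o'}(o,go)\,\angle_{o'}(go,gg'o)=\angle_{o'}(o,go)\,\angle_{o'}(o,h_gg'o).\]
Therefore
\begin{equation}\label{e:cocycle}
\kappa(g\rr)=\kappa(g)\,\kappa(h_g\rr)\qquad\text{for all }\rr\in\Omega.
\end{equation}

By a {\em minimal set} we mean a minimal non-empty closed $A$-invariant subset of $\Omega$. Minimal sets exist by compactness; let $W$ be their union. We claim that $\kappa(W)$ is closed under multiplication.

So let $\p,\q\in W$. Since $H/A$ is finite, there is $h\in H$ such that $h_g=a_gh$ with $a_g\in A$ for $\p$-almost all $g$. The limit $\q'=\lim_{g\to\p}a_g\q$ lies in the minimal set containing $\q$, and $A\q'$ is dense in this set. Hence $\kappa(a\q')=\kappa(\q)$ for some $a\in A$. Put $\rr=h^{-1}a\q$. As $A$ is abelian,
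\[\lim_{g\to\p}h_g\rr=\lim_{g\to\p}a\,a_g\q=a\q',\]
and \eqref{e:cocycle} yields $\kappa(\p\rr)=\kappa(\p)\kappa(\q)$. A continuous equivariant image of a minimal set is minimal, so $\p\rr\in W$. This proves the claim.

Thus $\kappa(W)$ is a non-empty subsemigroup of a finite group, and contains $1$. Choose a minimal set $Y$ on which $\kappa$ takes the value $1$, and fix $\p\in Y$. By minimality and compactness there is a finite set $D\subseteq A$ such that every $\q\in Y$ satisfies $\kappa(d\q)=1$ for some $d\in D$.

Now let $\Phi\subseteq A$ be finite. For each $a\in\Phi$ choose $d_a\in D$ with $\kappa(d_aa\p)=1$. Then $\p$-almost every $g$ lies outside $H$ and satisfies $d_aag\in\bar AH$ for all $a\in\Phi$. Fix such a $g$, and choose $t_a$ in a fixed transversal of $A$ in $H$ with $d_aag\in\bar AAt_a$. For given $d$ and $t$, the set $\Pi$ of all $a\in\Phi$ with $(d_a,t_a)=(d,t)$ satisfies $\Pi\,dgt^{-1}\subseteq\bar AA$, so it is admissible. We may take $r=|D|\cdot|H:A|$.
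\end{proof}

\section{Virtually abelian point stabilisers}
We keep the assumptions of Section \ref{s:index}, and let $r$ be as in Proposition \ref{p:cover}.

\begin{proposition}\label{p:flat}
There is an infinite subset of $X$ all of whose triangles are flat.
\end{proposition}
\begin{proof}
By Ramsey's theorem it suffices to find one flat triangle in any sequence $x_0,x_1,\ldots$ of distinct points. We shall write $i$ for $x_i$ in subscripts and angles.

Choose $F_i\in G$ with $F_io=x_i$, and colour each pair $i<j$ by the two cosets $F_i^{-1}F_{ij}A$ and $F_j^{-1}F_{ji}A$ in $H/A$. Passing to a subsequence, we may assume that the colour is constant. Then $\angle_i(j,k)\in A$ whenever $j$ and $k$ lie on the same side of $i$. If $i\ne i'$ are both smaller than $j\ne j'$, put
\[\eta(i,i';j,j')=\angle_i(j,j')\,\angle_{j'}(i,i')\,\angle_{i'}(j',j)\,\angle_j(i',i)\in A.\]
Since $A$ is abelian, exchanging $i$ with $i'$, or $j$ with $j'$, inverts $\eta$, and
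\begin{equation}\label{e:eta}
\eta(i,i';j,j'')=\eta(i,i';j,j')\,\eta(i,i';j',j'').
\end{equation}

We claim that $\eta$ is identically $1$ on a subsequence. By Ramsey's theorem we may assume that $\eta$ is either constant with value in $\{1,\iota\}$, or never takes these values. A constant value must be $1$ by \eqref{e:eta}. So suppose that $\eta$ avoids $\{1,\iota\}$.

Take $N>4r$, and put $I=\{1,\ldots,N\}$ and $I'=\{N+1,\ldots,2N\}$. Let $\Sigma\subseteq A$ be the set of all angles $\angle_i(j,j')$ and $\angle_j(i,i')$ with $i,i'\in I$ and $j,j'\in I'$; it contains $1$. As $A$ is abelian, it has a finite non-empty subset $\Phi$ with $|\Phi\Sigma|\le2|\Phi|$. Colour $\Phi\Sigma$ with $r$ colours so that each colour class is admissible.

Call $(i,j,s)\in I\times I'\times\Phi$ {\em isolated at $i$} if there is no $j'\in I'\setminus\{j\}$ for which $s\angle_i(j,j')$ has the colour of $s$. Such a triple is determined by $i$, the colour of $s$, and the element $s\angle_i(j,2N)\in\Phi\Sigma$. Indeed, if $(i,j',s')$ has the same data, then $s'=s\angle_i(j,j')$ has the colour of $s$, so $j'=j$ and $s'=s$. Hence there are at most $2rN|\Phi|$ such triples. The same bound holds for the triples {\em isolated at $j$}, defined in the same way with the elements $s\angle_j(i,i')$.

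Since $4rN|\Phi|<N^2|\Phi|$, some triple is isolated at neither index. We thus obtain $i\ne i'$ in $I$ and $j\ne j'$ in $I'$ such that $\{1,a,c\}$ is admissible, where
\[a=\angle_i(j,j')\qquad\text{and}\qquad c=\angle_j(i,i').\]
Put $\eta=\eta(i,i';j,j')$ and $F=F_{ij}$. By \eqref{e:edges} and \eqref{e:square},
\[\eta=w_a\,(F^{-1}m_{i'j'}F)\,w\,w_c.\]
In other words $w_aww_c=m\eta$, where $m=F^{-1}m_{ij'}m_{i'j'}m_{ij'}F$. The involution $m$ does not fix $o$, because $m_{i'j'}$ does not fix $x_{j'}$. So $m\eta$ has a fixed point by Lemma \ref{l:planar}, and $(m\eta)^2=1$ by Lemma \ref{l:three}. But then $m$ inverts $\eta$ and must fix $o$. This contradiction proves the claim.

We may therefore assume that $\eta$ is identically $1$. Now let $N$ be so large that every colouring of the pairs from $\{1,\ldots,N\}$ with $r$ colours has a monochromatic triple. For $1\le i<j\le N$ put
\[y_{ij}=\angle_0(N+1,j)\,\angle_j(0,i)\in A.\]
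If $i<j<k$, then $y_{ik}^{-1}y_{jk}=\angle_k(i,j)$, and $\eta(0,i;j,k)=1$ gives
\[y_{ik}^{-1}y_{ij}=\angle_0(k,j)\,\angle_k(i,0)\,\angle_j(0,i)=\angle_i(k,j).\]
By Proposition \ref{p:cover} and the choice of $N$, there are $i<j<k$ such that $\{y_{ij},y_{ik},y_{jk}\}$ is admissible. So is its translate $\{a,1,c\}$, where now $a=\angle_i(k,j)$ and $c=\angle_k(i,j)$. By \eqref{e:edges},
\[F_{ik}^{-1}\,m_{ki}m_{jk}m_{ij}\,F_{ik}=w_c\,w\,w_a.\]
This element fixes $o$, so its square is $1$ by Lemma \ref{l:three}. The triangle $x_i,x_j,x_k$ is flat.
\end{proof}

The final step begins with a pigeonhole argument on the cosets of $A$, as in the proofs of Kerby and Wagner. We shall also need B.~H. Neumann's lemma.

\begin{fact}[\cite{Ne54}]\label{f:neumann}
If a group is covered by finitely many cosets of subgroups, then it is covered by those among them whose subgroups have finite index.
\end{fact}

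\begin{theorem}\label{t:main}
A sharply $2$-transitive permutation group with virtually abelian point stabilisers splits.
\end{theorem}
\begin{proof}
The finite case is classical, so we may use our standing assumptions. Let $Y$ be the set given by Proposition \ref{p:flat}. After translating it, we may assume $o\in Y$. By Lemma \ref{l:flat} the elements $\tau_{oy}$ with $y\in Y$ generate an infinite abelian group $M$, which is inverted by $\iota$. The non-trivial elements of $M$ fix no point, as they commute with the generators. By \eqref{e:tau} we have $c=\tau_{o,co}$ for all $c\in M$, whence $\tau_{co,c'o}=c^{-1}c'$ for $c,c'\in M$.

Consider the subgroup
\[Q=\{g\in G:|M:C_M(g)|<\infty\}.\]
Every element of $Q$ commutes with a non-trivial element of $M$, so $Q$ acts freely on $X$. We claim that $\tau_{oz}\in Q$ for all $z\in X$. This is clear for $z\in Mo$, so suppose $z\notin Mo$.

For $c\in M$ put $g_c=\tau_{co,z}\,c$. These elements all map $o$ to $z$, so they lie in finitely many left cosets of $A$. If $c\ne c'$ and $g_cA=g_{c'}A$, then
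\[\tau_{c'o,z}\,\tau_{co,c'o}\,\tau_{z,co}=g_{c'}g_c^{-1}\in g_cAg_c^{-1}.\]
As $\iota_z\in g_cAg_c^{-1}$, Lemmas \ref{l:flat} and \ref{l:planar} show that the triangle $z,co,c'o$ is flat. Hence $\tau_{co,z}$ commutes with $\tau_{co,c'o}=c^{-1}c'$, and so does $g_c$. That is, $c'\in c\,C_M(g_c)$.

Thus finitely many cosets $c\,C_M(g_c)$ cover $M$. By Fact \ref{f:neumann} there is $c\in M$ with $g_c\in Q$ and $1\in c\,C_M(g_c)$. Then $c$ commutes with $g_c$, and hence with $\tau=\tau_{co,z}$. So $\tau=c^{-1}\tau c=\tau_{o,c^{-1}z}$ is inverted by $\iota$. Therefore $\iota$ inverts $g_c=\tau c$, and $g_c=\tau_{oz}$ by \eqref{e:tau}. This proves the claim.

Since $Q$ acts freely, $Q=\{\tau_{oz}:z\in X\}$. So $Q$ is regular and normalised by $H$, and it is normal in $G=QH$.
\end{proof}

By the correspondence between sharply $2$-transitive groups and near-domains (see \cite{Ker74}), the theorem can be restated as follows.

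\begin{corollary}
A near-domain whose multiplicative group is virtually abelian is a near-field.
\end{corollary}

\begin{remark}
One cannot conclude that it is a field. For instance, let $\sigma$ act on $\mathbb C(t)$ by conjugating the coefficients. The product $x\circ y=x\,\sigma^{\deg x}(y)$ defines a non-commutative Dickson near-field, in which the non-zero elements of even degree form an abelian subgroup of index $2$.
\end{remark}

\section{Finite Morley rank}
Assume now that $G$ has finite Morley rank. Then $H$ is definable \cite[Proposition 11.19]{BN}. Put $n=\RM(H)$, so that $\RM(G)=2n$. We no longer assume that $H$ is virtually abelian.

\begin{fact}[{\cite[Section 3]{ABW}}]\label{f:two}
If $G$ has characteristic $2$, then it splits.
\end{fact}

\begin{fact}[{\cite[Lemma 11.50, Proposition 11.71]{BN}; see also \cite{CT}}]\label{f:lines}
Suppose that $G$ has characteristic $\ne2$. For distinct $i,j\in J$ the group $C_G(ij)$ is abelian and equals $iJ\cap jJ$. The involutions inverting $ij$ form the set $iC_G(ij)$, called a {\em line}. Two distinct involutions lie on exactly one line, and all lines have the same rank $k$. If $G$ does not split, then $2k<n$.
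\end{fact}

\begin{fact}[{\cite[Chapters 8 and 9]{BN}}]\label{f:field}
In a structure of finite Morley rank, let an infinite definable abelian group $A$ act definably and faithfully on an $A$-minimal abelian group $V$. Then $A$ generates in $\operatorname{End}(V)$ an interpretable algebraically closed field $R$, over which $V$ has dimension $1$. The field $R$ has no proper infinite definable subfield, and no non-trivial definable group of automorphisms.
\end{fact}

\begin{proposition}\label{p:abelian}
Suppose that $G$ has characteristic $\ne2$ and does not split. If $A\le H$ is a definable abelian subgroup of rank $\alpha$, then $5\alpha\le4n$.
\end{proposition}
\begin{proof}
We may assume that $A$ is infinite. Let $L_0$ be the line through $\iota$ and $w$, and put $T=\{t\in H:w_t\in L_0\}$. Then $\RM(T)=k$.

Let $\Pi$ be a definable admissible set containing $1$. We claim that
\begin{equation}\label{e:sidon}
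\Pi\subseteq T\qquad\text{or}\qquad 2\RM(\Pi)\le\alpha.
\end{equation}
For distinct $a_1,a_2,a_3\in\Pi$ take $e$ and $f$ as in Lemma \ref{l:three}, and let $i$ be an involution inverting $f$. Then $f$ is a product of two distinct involutions, namely $i$ and $if$. So $ie\in C_G(f)\subseteq iJ$, and $e$ is an involution. This says that $w_{a_3}$ inverts $w_{a_1}w_{a_2}$. Hence all $w_a$ with $a\in\Pi$ lie on a single line $L$, which contains $w$. If $\iota\in L$, then $L=L_0$ and $\Pi\subseteq T$.

Suppose $\iota\notin L$. Then no element $t\ne1$ of $H$ normalises $L$. For otherwise write $L=wC$ as in Fact \ref{f:lines}. Then $t$ normalises $C$ and centralises none of its non-trivial elements. So the definable endomorphism $c\mapsto[c,t]$ of $C$ is injective, and hence surjective. Choosing $c$ with $twt^{-1}=w[c,t]$, we see that $t$ centralises $wc$. Thus $\iota=wc\in L$, a contradiction.

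It follows that $L$ and $tLt^{-1}$ have at most one common point for $t\in A\setminus\{1\}$. So $(a,a')\mapsto a'a^{-1}$ is injective on the pairs of distinct elements of $\Pi$. This proves \eqref{e:sidon}.

We shall now estimate the rank of
\[P=\{(a,s)\in A\times A:a\bar s\in\bar AA\}.\]
Inverting and conjugating by $w$ shows that $P$ is invariant under $(a,s)\mapsto(s^{-1},a^{-1})$. For $s\ne1$ the fibre $P_s=\{a:(a,s)\in P\}$ is admissible and contains $1$. By \eqref{e:sidon}, the pairs $(a,s)\in P$ with $a\notin T$ form a set of rank at most $\frac32\alpha$; note that the fibre over $s=1$ has rank $\alpha$. By symmetry the same holds for the pairs with $s^{-1}\notin T$. Therefore
\[\RM(P)\le\max\{\tfrac32\alpha,\,2k\}.\]

On the other hand, $A\cap gAg^{-1}=\{1\}$ for $g\notin H$. So each double coset $AgA$ outside $H$ has rank $2\alpha$, and the set of these double cosets has rank $2n-2\alpha$. By additivity of the rank, the pairs $(s,s')$ of non-trivial elements of $A$ with $A\bar sA=A\bar s'A$ form a set of rank at least $2\alpha-(2n-2\alpha)$. For each such pair there is a unique $a\in A$ with $a\bar s\in\bar s'A$. The map $(s,s')\mapsto(a,s)\in P$ is injective, since $\bar A\cap A=\{1\}$. Hence
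\[4\alpha-2n\le\RM(P)\le\max\{\tfrac32\alpha,\,2k\}.\]
As $2k<n$, either $5\alpha\le4n$ or $4\alpha<3n$. In both cases we are done.
\end{proof}

\begin{proposition}\label{p:centre}
If $G$ has characteristic $\ne2$, then $\RM(Z(H))\le k$.
\end{proposition}
\begin{proof}
We may assume that $Z=Z(H)$ is infinite. For $s\in Z\setminus\{1\}$ let $h_s\in H$ be the element with $h_so'=\bar so$. Then $\bar s\in h_swH$, and $s\mapsto h_s$ is injective. For $z,s\in Z\setminus\{1\}$, centrality of $z$ yields
\[[z,\bar s]=h_s[z,w]h_s^{-1}.\]
Since $w$ inverts $[z,w]=w_zw$, the involution $w_{h_s}$ inverts $[z,\bar s]$. Exchanging the roles of $z$ and $s$, and using $w[s,\bar z]w=[z,\bar s]^{-1}$, we see that $[z,\bar s]$ is also inverted by
\[j=w\,w_{h_z}\,w=m_{o',zo'}.\]
Hence $h_s^{-1}jh_s$ inverts $w_zw$, and lies on the line through $w_z$ and $w$. Fix $z\notin\{1,\iota\}$. Then $j\notin H$, so $s\mapsto h_s^{-1}jh_s$ is a definable injection of $Z\setminus\{1\}$ into this line.
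\end{proof}

The split case needs only Zilber's Field Theorem.

\begin{lemma}\label{l:split}
If $G$ splits and $H$ has a definable abelian subgroup $A$ of rank $\alpha>\frac n2$, then $G$ is standard.
\end{lemma}
\begin{proof}
Write $G=V\rtimes H$. The abelian group $V$ is the centraliser of any of its non-trivial elements, so it is definable, of rank $n$. We write it additively. Then $H$ acts regularly on $V\setminus\{0\}$.

Let $V_0$ be an $A$-minimal subgroup of $V$; its rank is at least $\alpha$. For $a\in A\setminus\{1\}$ the map $a-1$ is injective on $V$, and hence bijective on $V_0$. So $A$ acts freely on the non-zero elements of $V/V_0$. As $n<2\alpha$, this forces $V=V_0$. Let $R$ be the field given by Fact \ref{f:field}.

Let $h\in H$ and $b\in hAh^{-1}$. The elements of $R$ commuting with $b$ form a definable subfield. It contains $A\cap hAh^{-1}$, which has rank at least $2\alpha-n>0$, so it equals $R$. Thus $b$ is $R$-linear, and $b\in R$. It follows that $H$ normalises $R$, and then centralises it by Fact \ref{f:field}. So $H\le R^\times$, with equality by transitivity.
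\end{proof}

\begin{theorem}\label{t:rank}
Let $G$ be an infinite sharply $2$-transitive permutation group of finite Morley rank, with point stabiliser $H$. Then $G$ is standard in each of the following cases:
\begin{enumerate}
\item $H$ has a definable abelian subgroup of rank greater than $\frac45\RM(H)$;
\item $Z(H)$ has rank greater than $\frac12\RM(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In characteristic $2$ the group splits by Fact \ref{f:two}. In any other characteristic it splits by Proposition \ref{p:abelian} in the first case, and by Proposition \ref{p:centre} and the inequality $2k<n$ of Fact \ref{f:lines} in the second. Now apply Lemma \ref{l:split}.
\end{proof}

\end{document}
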